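\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\sd}{sd}
\newcommand{\U}{\mathcal{U}}

\title[Cliques and the $\gamma$-vector of a barycentric subdivision]{Cliques and the $\gamma$-vector of a\\ barycentric subdivision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Nevo, Petersen, and Tenner that the $\gamma$-vector of the barycentric subdivision of a boolean complex with nonnegative symmetric $h$-vector counts the faces of a balanced simplicial complex. The faces are the cliques of an explicit graph, and the count reduces to summing a geometric progression.
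\end{abstract}

\maketitle

\section{Introduction}

Gal \cite{Gal} conjectured that no flag homology sphere has a negative entry in its $\gamma$-vector. Nevo and Petersen went further, and predicted what kind of object the entries should count.

\begin{conj}[{Nevo and Petersen \cite[Conjecture 6.3]{NP}}]\label{conj:NP}
For every flag homology sphere $\Delta$ there is a balanced simplicial complex with $f$-vector $\gamma(\Delta)$.
\end{conj}

Nevo, Petersen, and Tenner \cite{NPT} settled the case of barycentric subdivisions. Their main theorem is the following statement without the word ``flag,'' and our purpose is to give it an elementary proof.

\begin{thm}\label{thm:main}
Let $\Delta$ be a boolean complex whose $h$-vector is nonnegative and symmetric, and let $\sd(\Delta)$ be its barycentric subdivision. Then there is a balanced flag simplicial complex with $f$-vector $\gamma(\sd(\Delta))$.
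\end{thm}

We write down a graph, sort its cliques by their highest vertex to get a recurrence (Lemma \ref{lem:cliques}), and check that the $h$-polynomials obey the matching recurrence (Lemma \ref{lem:rec}). The proof quotes no outside result and treats even and odd dimensions alike. Since the complex is explicit and flag, it also answers the problem and the request for a construction that close \cite[Section 5]{NPT}.

The proof in \cite{NPT} uses the colored compression of Frankl, F\"uredi, and Kalai \cite{FFK}, a comparison of two colored reverse lexicographic orders, a complex from \cite{NP}, and a simultaneous induction on four statements. Murai and Nevo \cite{MN} proved an analogue for S$^*$-shellable spheres using compression, Stanley's shelling formula for the $\mathbf{cd}$-index \cite{StCD}, and monotonicity of the $\mathbf{cd}$-index under subdivision.

The closest work is that of Karu \cite{KaruM}, who realized the $\mathbf{cd}$-index of a Gorenstein$^*$ simplicial complex as the flag $f$-vector of a colored complex that depends only on the $h$-vector. He starts from a theorem of \cite{KaruCD} that computes $\mathbf{cd}$-coefficients by operations on shellable fans. He then encodes iterated shellings by lattice paths, and shows that the paths form a basis of a standard multigraded algebra. The $\gamma$-vector is reached by doubling vertices and merging colors as in \cite{MN}. (Flagness is not discussed there.) Our recurrence is a one-variable form of the shelling recursion of Stanley and Karu, as explained in Remark \ref{rem:origin}. The simplification is that this form can be checked by hand and turned directly into a graph, so that the $\mathbf{cd}$-index, the shellings, the paths, and the algebra all become unnecessary.

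Section \ref{sec:prelim} fixes notation. The graph is constructed in Section \ref{sec:bal}, and the recurrence for $h$-polynomials is proved in Section \ref{sec:poly}. Section \ref{sec:main} compares the two and deduces Theorem \ref{thm:main}. Section \ref{sec:implications} records what survives when the $h$-vector is not symmetric.

\section{Preliminaries}\label{sec:prelim}

A \emph{boolean complex} $\Delta$ is a finite regular cell complex in which the faces of each cell $F$, including $\emptyset$ and $F$, form a boolean lattice. The rank of this lattice is $|F|=1+\dim F$. The \emph{barycentric subdivision} $\sd(\Delta)$ is the simplicial complex of chains of nonempty faces of $\Delta$. It has the same dimension as $\Delta$.

Let $\dim\Delta=n-1$. The \emph{$f$-vector} and \emph{$h$-vector} of $\Delta$ list the coefficients of
\[ f(\Delta;t)=\sum_{F\in\Delta}t^{|F|} \quad\text{and}\quad h(\Delta;t)=(1-t)^nf\Big(\Delta;\frac{t}{1-t}\Big)=\sum_{j=0}^nh_jt^j. \]
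Thus the $h_j$ are integers, $h_0=1$, and
\begin{equation}\label{eq:fh}
f(\Delta;t)=\sum_{j=0}^n h_j\,t^j(t+1)^{n-j}.
\end{equation}
The $h$-vector is \emph{symmetric} if $h_j=h_{n-j}$ for all $j$. A polynomial satisfying $p(t)=t^np(1/t)$ has a unique expansion
\[ p(t)=\sum_{i=0}^{\lfloor n/2\rfloor}\gamma_i\,t^i(1+t)^{n-2i}, \]
whose coefficients form its \emph{$\gamma$-vector}. The $\gamma$-vector of a complex is that of its $h$-polynomial. Trailing zeros are ignored when vectors are compared.

A simplicial complex is \emph{flag} if its faces are the cliques of a graph. It is \emph{balanced} if its vertices can be colored with $d$ colors so that adjacent vertices get different colors, where $d$ is the largest size of a face. The complex $\{\emptyset\}$ is balanced, with $d=0$.

\section{Balanced flag complexes}\label{sec:bal}

For a power series $u=u(x)$, write $u_j$ or $[x^j]u$ for the coefficient of $x^j$. Inequalities between series are coefficientwise. Let $\U$ be the set of series with nonnegative integer coefficients and constant term $1$. For $0<j<\ell$, put
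\[ b_{\ell,j}=(1+x+\cdots+x^{j-1})(1+x+\cdots+x^{\ell-j-1}). \]
This is a symmetric polynomial of degree $\ell-2$. It lies in $\U$, and $b_{\ell,j}\le(1-x)^{-2}$.

\begin{defn}\label{def:graph}
A \emph{vertex} is a triple of integers $(\ell,j,r)$ with $0<j<\ell$ and $r\ge1$. Its \emph{level} is $\ell$. For $n\ge0$ and $u\in\U$, let $V_n(u)$ be the finite set of vertices with
\[ \ell\le n \qquad\text{and}\qquad r\le 2\,[x^j]\,\frac{u}{(1-x)^{n-\ell}}. \]
Form a graph on all the vertices by joining each $(\ell,j,r)$ to every element of $V_{\ell-2}(b_{\ell,j})$. Let $\Gamma_n(u)$ be the flag complex of cliques contained in $V_n(u)$.
\end{defn}

The graph does not depend on $n$ or $u$. Levels of adjacent vertices differ by at least two, and the neighbors of $(\ell,j,r)$ of smaller level, which we call its \emph{lower neighbors}, are exactly the elements of $V_{\ell-2}(b_{\ell,j})$. All levels are at least $2$, so $\Gamma_0(u)=\Gamma_1(u)=\{\emptyset\}$.

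For $u\in\U$ and $i+2\le\ell\le n$ we have
\[ \frac{b_{\ell,j}}{(1-x)^{\ell-2-i}}\le\frac1{(1-x)^{\ell-i}}\le\frac{u}{(1-x)^{n-i}}. \]
Hence $V_{\ell-2}(b_{\ell,j})\subseteq V_n(u)$, which we restate as follows.

\begin{obs}\label{obs:closed}
If a vertex lies in $V_n(u)$, then so do its lower neighbors.
\end{obs}

\begin{lem}\label{lem:balanced}
For $n\ge0$ and $u\in\U$, the complex $\Gamma_n(u)$ is balanced, and its faces have at most $\lfloor n/2\rfloor$ vertices.
\end{lem}

\begin{proof}
We may assume $V_n(u)$ is nonempty. Choose $v\in V_n(u)$ of the greatest level, say $L\le n$. Giving the color $\lfloor\ell/2\rfloor$ to the vertices of level $\ell$ colors $\Gamma_n(u)$ properly with $\lfloor L/2\rfloor$ colors. It remains to find a face of that size.

If $\ell\ge4$ then $[x^1]b_{\ell,j}\ge1$, so every vertex of level $\ell$ is adjacent to $(i,1,1)$ for all $2\le i\le\ell-2$. Therefore $v$ and the vertices $(L-2s,1,1)$, $1\le s<\lfloor L/2\rfloor$, form a clique. It lies in $V_n(u)$ by Observation \ref{obs:closed}.
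\end{proof}

\begin{lem}\label{lem:cliques}
For $n\ge1$ and $u\in\U$,
\[ f(\Gamma_n(u);t)=f\Big(\Gamma_{n-1}\Big(\frac{u}{1-x}\Big);t\Big)+2t\sum_{j=1}^{n-1}u_j\,f(\Gamma_{n-2}(b_{n,j});t). \]
\end{lem}

\begin{proof}
The elements of $V_n(u)$ of level less than $n$ form the set $V_{n-1}(u/(1-x))$, so the first term counts the cliques that avoid level $n$. Any other clique consists of one vertex $(n,j,r)$, with $1\le r\le2u_j$, together with a clique of its lower neighbors, that is, a face of $\Gamma_{n-2}(b_{n,j})$. By Observation \ref{obs:closed}, every such choice gives a face of $\Gamma_n(u)$.
\end{proof}

\section{Restricted Eulerian polynomials and their symmetric parts}\label{sec:poly}

For $0\le j\le n$, and with $0^0=1$, define
\[ P_{n,j}=(1-t)^{n+1}\sum_{m\ge0}m^j(m+1)^{n-j}\,t^m. \]
This is the restricted Eulerian polynomial called $A_{n+1,j+1}(t)$ in \cite{NPT}, although for Theorem \ref{thm:main} we need only regard it as a formal power series. The next formula is well known, and we include its standard proof.

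\begin{prp}[Brenti and Welker \cite{BW}]\label{prp:BW}
A boolean complex $\Delta$ of dimension $n-1$ satisfies $h(\sd(\Delta);t)=\sum_{j=0}^nh_j(\Delta)P_{n,j}$.
\end{prp}

\begin{proof}
Count the sequences $F_1\le\cdots\le F_m$ of possibly empty faces. There are $m^{|F|}$ with $F_m=F$, since each vertex of $F$ may first appear at any of the $m$ steps. So there are $f(\Delta;m)$ in all, and this also holds for $m=0$. On the other hand, such a sequence consists of zero or more copies of $\emptyset$, followed by a chain of nonempty faces in which each face is listed one or more times. Hence
\[ \sum_{m\ge0}f(\Delta;m)\,t^m=\frac1{1-t}\,f\Big(\sd(\Delta);\frac t{1-t}\Big)=\frac{h(\sd(\Delta);t)}{(1-t)^{n+1}}. \]
Now expand $f(\Delta;m)$ by \eqref{eq:fh}.
\end{proof}

The operation $u\mapsto u/(1-x)$ in Lemma \ref{lem:cliques} does not preserve symmetry. To allow for this, we define, for $n\ge0$ and any power series $u$,
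\[ Q_n(u)=\sum_{j=0}^nu_j\,\frac{P_{n,j}-tP_{n,n-j}}{1-t}. \]
Replacing $j$ by $n-j$ in the subtracted terms gives the following.

\begin{obs}\label{obs:sym}
If $u_j=u_{n-j}$ for $0\le j\le n$, then $Q_n(u)=\sum_{j=0}^nu_jP_{n,j}$. In particular, $Q_0(u)=u_0$.
\end{obs}

\begin{lem}\label{lem:rec}
For $n\ge1$ and any power series $u$,
\begin{equation}\label{eq:rec}
Q_n(u)=(1+t)\,Q_{n-1}\Big(\frac u{1-x}\Big)+2t\sum_{i=1}^{n-1}u_i\,Q_{n-2}(b_{n,i}).
\end{equation}
\end{lem}

\begin{proof}
Both sides are linear functions of $u_0,\ldots,u_n$, so we may take $u=x^j$ with $0\le j\le n$. Let $k=n-j$. For $s\ge0$ put
\begin{equation}\label{eq:geom}
\delta_s(m)=(m+1)^s-m^s=\sum_{a=0}^{s-1}m^a(m+1)^{s-1-a},
\end{equation}
and set
\[ X=\sum_{m\ge0}m^j\,\delta_k(m)\,t^m,\qquad Y=\sum_{m\ge0}(m+1)^j\,\delta_k(m)\,t^m. \]
We express the three parts of \eqref{eq:rec} in terms of $X$ and $Y$.

First, expand $X+tY$ using $\delta_k(m)=(m+1)^k-m^k$. The terms $-\sum m^nt^m$ and $t\sum(m+1)^nt^m$ cancel because $n\ge1$. What remains is $(P_{n,j}-tP_{n,k})/(1-t)^{n+1}$, so
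\[ Q_n(u)=(1-t)^n(X+tY). \]

Second, the sum in \eqref{eq:geom} gives $\sum_{i=j}^{n-1}P_{n-1,i}=(1-t)^nX$ and $\sum_{i=j}^{n-1}P_{n-1,n-1-i}=(1-t)^nY$. As $u/(1-x)=\sum_{i\ge j}x^i$, we get
\[ Q_{n-1}\Big(\frac u{1-x}\Big)=(1-t)^{n-1}(X-tY). \]

Third, we have
\[ \sum_{i=1}^{n-1}u_i\,Q_{n-2}(b_{n,i})=(1-t)^{n-1}\sum_{m\ge0}\delta_j(m)\,\delta_k(m)\,t^m=(1-t)^{n-1}(Y-X). \]
Indeed, if $j=0$ or $k=0$ then all three expressions vanish. Otherwise the left side is $Q_{n-2}(b_{n,j})$, which equals $\sum_{a=0}^{j-1}\sum_{c=0}^{k-1}P_{n-2,a+c}$ by Observation \ref{obs:sym}, and \eqref{eq:geom} evaluates the sums over $a$ and $c$.

After division by $(1-t)^{n-1}$, equation \eqref{eq:rec} therefore becomes the identity
\[ (1-t)(X+tY)=(1+t)(X-tY)+2t(Y-X). \qedhere \]
\end{proof}

\begin{remark}\label{rem:origin}
The recurrence has a geometric source, which the proof does not use. Suppose $u=h(\Delta;x)$ for a shellable simplicial $(n-1)$-sphere. Up to degree $n-1$, the series $u/(1-x)$ is the $h$-polynomial of the $(n-2)$-skeleton. For $0<j<n$, a shelling has $u_j$ steps whose minimal new face has $j$ vertices. At such a step, the old and new parts of the boundary of the facet meet in a join of two simplex boundaries, whose $h$-polynomial is $b_{n,j}$. These spheres govern Stanley's recursion \cite{StCD} in the simplicial case, and they correspond to the fans $\Pi_k\times\Pi_l$ of \cite[Section 3]{KaruM}. See \cite{CGS,GW} for recent recursions of the same kind for the $\mathbf{cd}$-index.

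Section \ref{sec:bal} also borrows ideas. Coning over subcomplexes is the basic step in \cite{NPT}, and Aisbett and Volodin \cite{AV} build flag complexes one vertex at a time to follow a recurrence for $\gamma$-vectors. The factor $2$ in Definition \ref{def:graph} and the coloring by $\lfloor\ell/2\rfloor$ are the doubling of vertices and merging of colors in \cite[Section 4]{MN}.
\end{remark}

\section{Symmetric $h$-vectors}\label{sec:main}

We now compare the two recurrences.

\begin{prp}\label{prp:match}
For $n\ge0$ and $u\in\U$,
\[ Q_n(u)=(1+t)^nf\Big(\Gamma_n(u);\frac t{(1+t)^2}\Big)=\sum_{F\in\Gamma_n(u)}t^{|F|}(1+t)^{n-2|F|}. \]
\end{prp}

\begin{proof}
For $n=0$ each expression is $1$. For $n\ge1$, replace $t$ by $t/(1+t)^2$ in Lemma \ref{lem:cliques} and multiply by $(1+t)^n$. This shows that the middle expression satisfies the recurrence \eqref{eq:rec}, as $Q_n(u)$ does. Since $u/(1-x)$ and the $b_{n,i}$ belong to $\U$, the result follows by induction on $n$.
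\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $\dim\Delta=n-1$ and $u=h(\Delta;x)$. The $h$-vector is nonnegative, so $u\in\U$. It is symmetric, so Proposition \ref{prp:BW} and Observation \ref{obs:sym} give $h(\sd(\Delta);t)=Q_n(u)$. By Proposition \ref{prp:match}, $\gamma(\sd(\Delta))$ is the $f$-vector of $\Gamma_n(u)$. This complex is flag by definition and balanced by Lemma \ref{lem:balanced}. \qed

\begin{example}
Take $n=5$ and $h(\Delta)=(1,h_1,h_2,h_2,h_1,1)$. The number of vertices $(\ell,j,r)$ with given $\ell$ and $j$ is twice the entry below.
\[
\begin{array}{c|cccc}
 & j=1 & j=2 & j=3 & j=4\\ \hline
\ell=5 & h_1 & h_2 & h_2 & h_1\\
\ell=4 & 1+h_1 & 1+h_1+h_2 & 1+h_1+2h_2 & \\
\ell=3 & 2+h_1 & 3+2h_1+h_2 & & \\
\ell=2 & 3+h_1 & & &
\end{array}
\]
From left to right, the vertices of level $5$ have $8$, $14$, $14$, $8$ lower neighbors, and those of level $4$ have $2$, $4$, $2$. The others have none. Counting vertices and edges gives
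\[ \gamma(\sd(\Delta))=(1,\ 22+18h_1+12h_2,\ 16+48h_1+72h_2), \]
in agreement with the computation in \cite[Section 5]{NPT}.
\end{example}

Simplicial homology spheres have nonnegative symmetric $h$-vectors (see \cite[Chapter II]{StCCA}). So we recover Conjecture \ref{conj:NP} for their barycentric subdivisions, along with this case of \cite[Problem 6.4]{NP}.

\begin{cor}
For every simplicial homology sphere $\Delta$, some balanced flag complex has $f$-vector $\gamma(\sd(\Delta))$.
\end{cor}

\section{Implications for nonsymmetric $h$-vectors}\label{sec:implications}

Proposition \ref{prp:match} makes no symmetry assumption, and it has a meaning for every nonnegative $h$-vector. A polynomial $p$ of degree at most $n$ can be written uniquely as $p=\alpha+t\beta$, where $\alpha$ and $\beta$ are polynomials with $\alpha(t)=t^n\alpha(1/t)$ and $\beta(t)=t^{n-1}\beta(1/t)$. Explicitly,
\[ \alpha(t)=\frac{p(t)-t^{n+1}p(1/t)}{1-t}. \]
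This is the \emph{symmetric decomposition} of $p$, studied in connection with barycentric subdivision by Br\"and\'en and Solus \cite{BS} and by Athanasiadis and Tzanaki \cite{AT}.

\begin{cor}
Let $\Delta$ be a boolean complex of dimension $n-1$ with nonnegative $h$-vector, and write $h(\sd(\Delta);t)=\alpha+t\beta$ as above. Then the $\gamma$-vector of $\alpha$ is the $f$-vector of a balanced flag complex.
\end{cor}

\begin{proof}
The restricted Eulerian polynomials satisfy $t^nP_{n,j}(1/t)=P_{n,n-j}(t)$ by \cite[Lemma 2.5(ii)]{BW}. Hence Proposition \ref{prp:BW} gives $\alpha=Q_n(h(\Delta;x))$, and Proposition \ref{prp:match} and Lemma \ref{lem:balanced} apply.
\end{proof}

\end{document}
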